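# Universal classification with a fixed number of double-well nodes: the capacity of SA-nODE is unbounded

Claude

*Autonomous unpublished manuscript*

## Abstract

SA-nODE classifies an image by letting $N$ linearly coupled double-well nodes, one per pixel, relax to one of $K$ planted attractors. The planted states are known to be linearly stable, but it has remained open which classes their basins can contain. We prove that the unmodified model has unbounded capacity at fixed size. For any linearly independent targets and any $N\ge 2K+39$, almost every finite dataset, of any size and with any labels, is classified without error by some admissible coupling matrix. For targets made of disjoint strips, $K+42$ nodes suffice and $K+1$ are necessary. The result extends to continuous classes of low dimension. With $K+41$ constant padding pixels it covers all pairwise disjoint compact classes, so the model can approach the Bayes error of every distribution. The planted states remain exact and stable, and the time needed to approach them does not depend on the data.

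## I. Introduction

Many learning machines can be read as dynamical systems. In Neural ODEs [2], the input is the initial condition of a trainable flow, and a separate readout assigns the label. Marino, Buffoni, Chicchi, Giambagli and Fanelli [1] removed both the readout and the neural vector field. In their model, SA-nODE, each pixel moves in a double well, pixels interact linearly, and the label is the planted equilibrium that the trajectory reaches. They proved a spectral condition for the linear stability of these equilibria and reported accuracies of 98.06% on MNIST and 88.21% on Fashion MNIST. The scheme was later carried over to Wilson–Cowan and Hopfield-type dynamics [3, 4].

Linear stability does not say whether the basins can be made to contain given classes. Pacifico et al. [5] single out this gap: closed-form models are not covered by the standard approximation theorems, so a task might be out of their reach by design. Their remedy is to replace the closed-form field by a perceptron with planted zeros. That family is dense as its width grows [6], and stability is left to training.

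Other recent results also rely on large families of vector fields. Ságodi and Park [7] approximate multistable flows for all times, outside a small set of initial conditions, with a width that depends on the accuracy. Liu, Lü and Zuazua [8] interpolate finite datasets exactly by autonomous flows drawn from a dense linear class of fields. Cuchiero, Larsson and Teichmann [9] use a fixed number of fields, but with time-dependent controls.

Here we show that, for classification, neither a growing number of parameters nor a time-dependent control is needed. The original SA-nODE, with its spectral constraints and with a size independent of the number of data, places whole compact classes inside prescribed basins. A fast transient computes the label and pushes $K$ reference pixels into the appropriate wells. The rest of the network then follows these pixels to the target.

The construction borrows two ideas. The first is to store arbitrarily much information in one frequency through Kronecker's theorem. This underlies Boshernitzan's universal formulae [10] and fixed-size feedforward networks with specially chosen activations [11, 12]; see also the universal polynomial ODE of [13]. The second is to realize a prescribed vector field in a network by separating time scales, as done for sigmoidal networks in [14, 15]. What is new here is a fixed-size classifier that works with an on-site cubic, no biases, a real spectrum, a prescribed kernel, and every node initialized by the data.

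The paper is organized as follows. Section II recalls the model and states the main theorem. Section III builds a small cubic system that computes the label. Section IV embeds it in SA-nODE and proves convergence. Section V applies the theorem to finite and continuous datasets, and Sec. VI concludes. The appendices treat discretization and the limits of the result.

## II. The model

### A. Fixing the attractors

The model of [1] is
$$\dot x_i=-4\gamma x_i(x_i^2-a^2)+\beta(Ax)_i,\qquad a,\beta,\gamma>0 .$$
Measure $x$ in units of $a$ and time in units of $1/(4a^2\gamma)$, and put $B=\beta A/(4a^2\gamma)$. Then
$$\dot x=g(x)+Bx,\qquad g(x)=x-x^3,\qquad x\in\mathbb R^N. \tag{1}$$
Powers of vectors are taken componentwise. Unless stated otherwise, $|\cdot|$ is the maximum norm.

The targets are linearly independent vectors $\xi^1,\dots,\xi^K\in\{\pm1\}^N$, with $K\ge2$ and span $E$. We call $B$ *admissible* if $B=\Phi\Lambda\Phi^{-1}$ with $\Phi$ real and $\Lambda$ real diagonal, the first $K$ columns of $\Phi$ are the targets and have eigenvalue $0$, and all eigenvalues are smaller than $2$. This is the parameter space of [1], whose stability condition $\lambda<8a^2\gamma/\beta$ becomes $\lambda<2$. Each target is then a stable equilibrium, with Jacobian $B-2\,\mathrm{Id}$.

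Fix a set $I$ of $K$ *reference pixels* on which the targets are linearly independent. Let $\Xi:\mathbb R^I\to E$ be the inverse of the restriction $x\mapsto x_I$, and let $\|\Xi\|$ be its operator norm. Set
$$\Delta x=x-\Xi x_I .$$
The vector $\Delta x$ vanishes on $I$, and $\ker\Delta=E$.

Fix also a linear map $G:\mathbb R^r\to\mathbb R^I$ whose range meets the open orthant of each $\xi^k_I$. The least possible $r$ is the sign rank of these patterns, and $r=K$ is always allowed.

The targets illustrated in [1] are disjoint black strips on a white background. For such targets and $K\ge3$, one can take $r=3$. Indeed, choose one reference pixel in each strip. Then $\xi^k_i=2\delta_{ik}-1$ is an invertible matrix. The vectors $(\tfrac12-(i-k)^2)_{i}$ have these signs and lie in a three-dimensional space.

### B. Shaping the basins

For a set $Q$ of pixels, $\mathbb R^Q$ denotes the vectors supported on $Q$.

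**Theorem.** Let $C_1,\dots,C_K\subset\mathbb R^N$ be compact. Let $Q$ be a set of $r+29$ pixels disjoint from $I$, and let $\Pi:\mathbb R^N\to\mathbb R^n$ be a linear map that vanishes on $F=E+\mathbb R^Q$. Assume:

- **(H1)** the first component of $\Pi$ has no zero on any $C_k$;
- **(H2)** the $2K$ sets $\pm\Pi C_k$ are pairwise disjoint;
- **(H3)** $N\ge K+r+n+38$.

Then for every $T\ge1$ there is an admissible $B$, with kernel $E$ and all other eigenvalues negative, such that every solution of (1) with $x(0)\in C_k$ satisfies
$$\lim_{t\to\infty}x(t)=\xi^k,\qquad |x(T)-\xi^k|\le\|\Xi\|\,e^{-2T}. \tag{2}$$

The map $\Pi$ is not a preprocessing step: the network receives the raw input. The hypotheses ask that $n$ linear measurements distinguish the classes and their negatives. The sets $\Pi C_k$ may be interlaced or nested in any way, and for finite data $n=1$ will do.

## III. A reduced system that computes the label

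### A. Generating signals from a single frequency

Fix a positive integer $\bar\tau$. For an integer $J\ge1$, put
$$\nu=\pi J,\qquad \psi(\tau)=e^\tau\sin\nu\tau,\qquad \vartheta=\arctan\nu .$$
The critical points of $\psi$ in $[0,\bar\tau]$ are $\tau_j=(j\pi-\vartheta)/\nu$ for $1\le j\le J\bar\tau$. They are interior and have spacing $1/J$. Moreover,
$$\psi(\tau_j)=(-1)^{j+1}e^{\tau_j}\sin\vartheta,\qquad |\psi''(\tau_j)|=\nu\sqrt{1+\nu^2}\,e^{\tau_j}\in(\nu^2,\,2e^{\bar\tau}\nu^2). \tag{3}$$

**Lemma 1.** For every continuous $u$ on $[0,\bar\tau]$ there is a constant $C_u$ with the following property. For every $J$, and every family $\mathcal F$ of smooth functions that is bounded in each $C^k$ norm, there are $\Gamma,\omega>0$ such that
$$\Big|\int_0^\tau\Gamma\cos(\omega\psi)\,f-\frac1J\sum_{\tau_j\le\tau}u(\tau_j)f(\tau_j)\Big|\le\frac{C_u(1+\|f\|_\infty)}{J}$$
for all $f\in\mathcal F$ and $\tau\in[0,\bar\tau]$.

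*Proof.* Put $\Gamma=\Gamma_*\sqrt\omega$, where $\Gamma_*=\sqrt\pi\,e^{\bar\tau/2}(1+\|u\|_\infty)$. Surround the $\tau_j$ by disjoint intervals $\mathcal I_j$, so short that $|\psi''|\ge\nu^2$ on them and $\int_{\mathcal I_j}|f'|\le1$ for all $f\in\mathcal F$.

We use three standard estimates for oscillatory integrals [16, Ch. VIII, §1]. With $J$ fixed, they are uniform in $f$ and $\tau$.

1. By integration by parts, the complement of the $\mathcal I_j$ contributes $O(\omega^{-1/2})$.

2. By stationary phase, a complete interval $\mathcal I_j$ contributes
$$b_jf(\tau_j)\cos\big(\omega\psi(\tau_j)\pm\tfrac\pi4\big)+O(\omega^{-1/2}),\qquad b_j=\Gamma_*\sqrt{2\pi/|\psi''(\tau_j)|}.$$
The sign is that of $\psi''(\tau_j)$. By (3), $b_j>\|u\|_\infty/J$.

3. Van der Corput's lemma bounds $|\int e^{i\omega\psi}f|$ over an interval by $8(\omega\min|\psi''|)^{-1/2}(\|f\|_\infty+\int|f'|)$. So any subinterval of $\mathcal I_j$ contributes at most $8\Gamma_*(1+\|f\|_\infty)/(\pi J)$.

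By (3), the critical values form a geometric progression with the transcendental ratio $-e^{1/J}$. They are therefore rationally independent. Kronecker's theorem gives a sequence $\omega\to\infty$ along which
$$b_j\cos\big(\omega\psi(\tau_j)\pm\tfrac\pi4\big)\to u(\tau_j)/J\qquad\text{for all }j.$$
Along this sequence, the error consists of a term $o(1)$, at most one incomplete interval, and at most one term of the sum. Taking $\omega$ large proves the claim. ∎

Two such signals, with the same $J$, produce an arbitrary response to an input.

**Lemma 2.** Let $X$ be a compact metric space, and let $v\mapsto P_v$ be a continuous injection of $X$ into the polynomials of degree at most $n$. Let $w$ be continuous on $X\times[0,\bar\tau]$, and let $\delta>0$. There are $J$ and signals $u_l=\Gamma_l\cos(\omega_l\psi)$, $l=0,1$, such that
$$\Big|\int_0^\tau\Big[u_1(\tau')\exp\Big(\int_0^{\tau'}u_0P_v\Big)-w(v,\tau')\Big]d\tau'\Big|<\delta \tag{4}$$
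for all $v\in X$ and $\tau\in[0,\bar\tau]$.

*Proof.* We first obtain (4), with $\delta/2$, for continuous signals $u_0^*,u_1^*$ of unrestricted form.

Consider finite sums $\sum_\alpha\theta_\alpha(\tau)e^{L_\alpha(P_v)}$, where the $\theta_\alpha$ are continuous and the $L_\alpha$ are linear functionals on the polynomials of degree at most $n$. These sums form an algebra that contains the constants and separates the points of $X\times[0,\bar\tau]$. By the Stone–Weierstrass theorem, we may assume that $w$ is such a sum.

A nonzero polynomial cannot vanish on an interval. Hence each $L_\alpha$ is integration against a continuous function supported inside any prescribed open interval.

Divide $[0,\bar\tau]$ into short windows. In each window, perform the following operations on consecutive subintervals, for each $\alpha$ in turn:

1. let $u_0^*$ represent $L_\alpha$, with $u_1^*=0$;
2. let $u_1^*$ be a bump of constant sign whose integral equals that of $\theta_\alpha$ over the window, with $u_0^*=0$;
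3. let $u_0^*$ represent $-L_\alpha$, with $u_1^*=0$.

The integral in (4) vanishes at the end of every window. Inside a window it is bounded by the window length times a constant that depends only on the chosen sum. Short enough windows give the bound $\delta/2$.

Now let $J\to\infty$. For each $J$, obtain $u_0$ from Lemma 1 with $u=u_0^*$ and $\mathcal F=\{P_v\}$. The sums in that lemma are Riemann sums, so
$$f_v:=\exp\int_0^\tau u_0P_v\ \longrightarrow\ f_v^*:=\exp\int_0^\tau u_0^*P_v$$
uniformly in $(v,\tau)$. With the same $J$, obtain $u_1$ from Lemma 1 with $u=u_1^*$ and $\mathcal F=\{f_v\}$. The error bound involves only $\|f_v\|_\infty$, which stays bounded as $J\to\infty$. Hence $\int_0^\tau u_1f_v\to\int_0^\tau u_1^*f_v^*$ uniformly, and (4) holds for large $J$. ∎

### B. Turning a scalar signal into a vector

For $\sigma\in L^3(0,\infty)$ and $1\le j\le r$, define
$$o_j'=-2j\,(o_j-\sigma),\qquad o_j(0)=0,\qquad \mathcal K_j(\sigma)=\int_0^\infty o_j^3\,ds. \tag{5}$$
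Each $o_j$ is the convolution of $\sigma$ with a probability density. Thus $\mathcal K:L^3\to\mathbb R^r$ is continuous.

**Lemma 3.** The set $\mathcal K(C_c^\infty(0,\infty))$ is dense in $\mathbb R^r$.

*Proof.* Its closure $\mathcal R$ equals the closure of $\mathcal K(L^3)$. Since $\mathcal K(\lambda\sigma)=\lambda^3\mathcal K(\sigma)$, the set $\mathcal R$ is closed under real multiples. By Hölder's inequality,
$$\mathcal K\big(\sigma+\tilde\sigma(\cdot-s_0)\big)\to\mathcal K(\sigma)+\mathcal K(\tilde\sigma)\qquad(s_0\to\infty),$$
where $\tilde\sigma$ is extended by zero. So $\mathcal R$ is a linear subspace.

For $\kappa>0$, direct integration gives
$$\mathcal K_j(e^{-\kappa s})=\frac{4j^2}{3\kappa(\kappa+j)(\kappa+4j)}.$$
These rational functions are linearly independent: in a nontrivial combination, the largest index $j$ present gives an uncancelled pole at $-4j$. Hence $\mathcal R=\mathbb R^r$. ∎

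### C. Assembling the reduced system

Let $y$ consist of real variables $\rho,z_1,\dots,z_n,\Theta,\sigma$ and complex variables $\eta,\zeta_0,\zeta_1$. This makes $n+9$ real variables. Put $S=\sum_jz_j$ and $h=\operatorname{Im}((1+i\nu)\eta)$. With primes denoting $d/ds$, consider
$$\begin{aligned}
\rho'&=-\rho, & z_j'&=-(2j+1)z_j,\\
\eta'&=-\eta+(1+i\nu)\rho^2\eta, & \zeta_l'&=-\zeta_l+i\omega_l\,\rho h\,\zeta_l,\\
\Theta'&=-\Theta+\tfrac12\Gamma_0(\operatorname{Re}\zeta_0)S\,\Theta,\qquad & \sigma'&=-\sigma+\Gamma_1(\operatorname{Re}\zeta_1)\Theta^2 .
\end{aligned} \tag{6}$$

Let $M$ be the set of pixels outside $I\cup Q$, and let $m=|M|$. By (H3), $m\ge n+9$. We append variables obeying $y_j'=-y_j$ until $y\in\mathbb R^m$.

In terms of real linear forms, the nonlinearity of (6) involves three products of type $u^2v$ and five of type $uvw$. The identities
$$6u^2v=(v+u)^3+(v-u)^3-2v^3,\qquad 24uvw=\sum_{\alpha,\alpha'=\pm1}\alpha\alpha'(u+\alpha v+\alpha'w)^3$$
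express them through $3\cdot3+5\cdot4=29$ cubes. Adding the filters (5) and a variable $c\in\mathbb R^I$, we obtain the *reduced system*
$$y'=Dy+\sum_{j=r+1}^{r+29}V_j\,\ell_j(y)^3,\qquad o_j'=-2j\,(o_j-\ell_j(y))\quad(j\le r),\qquad c'=Go^3. \tag{7}$$
Here $V_j\in\mathbb R^m$, the $\ell_j$ are linear forms, and $\ell_j(y)=\sigma$ for $j\le r$. The matrix $D$ is diagonal, with negative odd integer entries.

**Proposition 1.** The parameters of (7) and an invertible $m\times m$ matrix $W$ can be chosen so that the following holds. For every $k$ and every $x\in C_k$, the solution with
$$c(0)=x_I,\qquad y(0)=W(\Delta x)_M,\qquad o(0)=0$$
satisfies $(y,o)\to0$ and $\xi^k_i\,c_i(\infty)>2$ for all $i\in I$.

*Proof.* By Lemma 3 and the choice of $G$, there are $\sigma_k\in C_c^\infty(0,\infty)$ with
$$\xi_i^k\big(x_I+G\mathcal K(\sigma_k)\big)_i>3\qquad(x\in C_k,\ i\in I).$$
We will make (6) emit approximately $\sigma_k$ on class $k$.

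Let $X$ be the set of $v\in\bigcup_k\pm\Pi C_k$ with $v_1>0$. It is compact by (H1). Put $\sigma_v=\pm\sigma_k$ for $v\in\pm\Pi C_k$. By (H2), this is well defined and locally constant in $v$.

For $v\in\mathbb R^n$, start (6) from
$$\rho=\eta=\zeta_0=\zeta_1=\Theta=z_n=v_1,\qquad z_j=v_{j+1}\ (j<n), \tag{8}$$
with all other variables zero. Suppose that $v\in X$. Then $\rho=v_1e^{-s}$, and we introduce the clock
$$\tau=\int_0^s\rho^2=\tau_v(1-e^{-2s}),\qquad \tau_v=v_1^2/2 .$$
Take an integer $\bar\tau\ge\max_X\tau_v$. The linear equations for the $z_j$ give
$$\frac S\rho=P_v(\tau):=\sum_{j=1}^n\frac{z_j(0)}{v_1}\Big(1-\frac{\tau}{\tau_v}\Big)^j .$$
The leading coefficient $(-1/\tau_v)^n$ determines $v_1$, and the other coefficients then determine $v$. So $v\mapsto P_v$ is a continuous injection.

Dividing the other variables by $\rho$ and using $d\tau=\rho^2ds$, we find successively
$$\frac\eta\rho=e^{(1+i\nu)\tau},\qquad \frac h\rho=\frac{d\psi}{d\tau},\qquad \frac{\zeta_l}\rho=e^{i\omega_l\psi},$$
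$$\Big(\frac\Theta\rho\Big)^2=\exp\int_0^\tau u_0P_v,\qquad \frac\sigma\rho=\int_0^\tau u_1\Big(\frac\Theta\rho\Big)^2,$$
where $u_l=\Gamma_l\cos(\omega_l\psi)$. All these ratios are bounded, so $(y,o)\to0$.

Let $w(v,\tau)=\partial_\tau(\sigma_v/\rho)$ for $\tau<\tau_v$, and let $w=0$ otherwise. It is continuous because the $\sigma_k$ are smooth and compactly supported. Lemma 2 provides parameters for which
$$|\sigma(s)-\sigma_v(s)|\le\delta\,v_1e^{-s}\qquad(v\in X,\ s\ge0).$$

System (6) is odd and (8) is linear in $v$. Therefore, for $x\in C_k$ and $v=\Pi x$, the output $\sigma$ is within $O(\delta)$ of $\sigma_k$ in $L^3$, whatever the sign of $v_1$. Since $c(\infty)=x_I+G\mathcal K(\sigma)$, the required inequalities hold for small $\delta$.

Because $\Pi$ vanishes on $E+\mathbb R^Q$, the vector $\Pi x$ depends only on $(\Delta x)_M$. So (8) reads $y(0)=W_0(\Delta x)_M$ for a square matrix $W_0$.

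The origin of the $(y,o)$ system is exponentially stable. Its basin is thus open, convergence on compact subsets of the basin is uniform and exponential, and $c(\infty)$ depends continuously on the initial condition there. By compactness, $W_0$ can be replaced by a nearby invertible matrix $W$. ∎

## IV. Embedding the reduced system in SA-nODE

All objects of Sec. III are now fixed. The only remaining parameter is a small $\varepsilon>0$, chosen so that $1/\varepsilon$ is an even integer.

### A. Building the coupling matrix

Number the pixels of $Q$ by $j=1,\dots,r+29$. Let $V$ be the matrix whose first $r$ columns are zero and whose other columns are the $V_j$. Extend $G$ by 29 zero columns. Introduce linear coordinates on $\mathbb R^N$ by
$$c=x_I-\varepsilon G(\Delta x)_Q,\qquad y=W(\Delta x)_M-\varepsilon V(\Delta x)_Q,\qquad p=\varepsilon^2(\Delta x)_Q. \tag{9}$$
The inverse is given by $x=\Xi x_I+\Delta x$ together with
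$$x_I=c+\varepsilon^{-1}Gp,\qquad(\Delta x)_M=W^{-1}(y+\varepsilon^{-1}Vp),\qquad(\Delta x)_Q=\varepsilon^{-2}p. \tag{10}$$

Let $\mu_j=2j$ for $j\le r$, and let $\mu_j=1/\varepsilon$ for $j>r$. Define $B$ as the linear map that acts in these coordinates by
$$(c,y,p)\longmapsto\varepsilon^{-5}\Big(0,\ Dy,\ \big(-\mu_j(p_j-\ell_j(y))\big)_j\Big). \tag{11}$$

This matrix is block triangular, and its three diagonal blocks are diagonal. Up to the factor $\varepsilon^{-5}$, their eigenvalues are zero, negative odd integers and negative even integers, respectively. The three spectra are disjoint, so $B$ is diagonalizable over $\mathbb R$. Its kernel is $\{y=0,\ p=0\}=E$. Hence $B$ is admissible and has the spectrum stated in the Theorem.

Fix a class $k$, and write
$$\xi=\xi^k,\qquad Z=(y,p),\qquad d_c=|c-\xi_I| .$$
The following estimates hold on any fixed bounded set of $(c,Z)$, with constants independent of $\varepsilon$. By (10),
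$$x=\Xi c+\varepsilon^{-2}p+O(\varepsilon^{-1}|Z|),$$
where $p$ is regarded as supported on $Q$. Also $g(\Xi c)=O(d_c)$, because $g(\xi)=0$. Expanding the cubes gives
$$\begin{aligned}
g(x)_I&=g(c)+O(\varepsilon^{-3}|Z|),\\
(\Delta g(x))_M&=O(\varepsilon^{-3}|Z|+d_c),\\
(\Delta g(x))_Q&=-\varepsilon^{-6}p^3+O(\varepsilon^{-5}|Z|+d_c).
\end{aligned}$$
In the fast time $s=\varepsilon^{-5}t$, equation (1) therefore becomes
$$\begin{aligned}
c'&=Gp^3+\varepsilon^5g(c)+O(\varepsilon|Z|+\varepsilon^6d_c),\\
y'&=Dy+Vp^3+O(\varepsilon|Z|+\varepsilon^5d_c),\\
p_j'&=-\mu_j(p_j-\ell_j(y))+O(\varepsilon|Z|+\varepsilon^7d_c).
\end{aligned} \tag{12}$$

### B. Following the fast transient

Fix $s_1<\infty$. By (9), the initial values of $(c,y,p_1,\dots,p_r)$ are within $O(\varepsilon)$ of those in Proposition 1, and $p(0)=O(\varepsilon^2)$.

Stop the solution if one of these variables moves a distance 1 from the reduced solution. Stop it also if some $|p_j|$ with $j>r$ reaches a fixed constant that exceeds, by at least 1, the resulting bound on $|\ell_j(y)|$. Up to the stopping time, $y'$ is bounded independently of $\varepsilon$. Variation of constants then gives, for $j>r$,
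$$|p_j|\le\sup|\ell_j(y)|+O(\varepsilon),\qquad |p_j-\ell_j(y)|\le C(e^{-s/\varepsilon}+\varepsilon).$$

So $(c,y,p_1,\dots,p_r)$ solves (7) up to an error whose integral over $[0,s_1]$ is $O(\varepsilon)$. By Grönwall's inequality, it stays within $O(\varepsilon)$ of the reduced solution. In particular, for small $\varepsilon$ no stopping occurs before $s_1$. These estimates are uniform over the compact classes.

### C. Enforcing convergence to the planted state

Choose $\bar c$ so that all the limits in Proposition 1 satisfy $2<\xi_ic_i(\infty)<\bar c-1$. Let
$$H=2\max_j\sup_{|y|\le1}|\ell_j(y)|,\qquad \|Z\|=\max(|y|,\,|p|/H).$$
For $0<\delta\le1$, consider the region
$$\Omega=\{\,\|Z\|\le\delta,\quad \tfrac12\le\xi_ic_i\le\bar c\ \text{ for all }i\in I\,\}.$$

Consider a coordinate at which the maximum defining $\|Z\|$ is attained. The linear terms of (12) decrease it at a rate of at least $\|Z\|$, since $D_{jj}\le-1$, $\mu_j\ge2$ and $|\ell_j(y)|\le H\|Z\|/2$. Furthermore,
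$$g(c_i)=-c_i(c_i+\xi_i)(c_i-\xi_i),\qquad c_i(c_i+\xi_i)\ge\tfrac34\quad\text{in }\Omega .$$
So there is a constant $C_*$, independent of $\delta$ and $\varepsilon$, such that for small $\delta,\varepsilon$ the upper right derivatives satisfy, in $\Omega$,
$$\|Z\|'\le-\tfrac12\|Z\|+C_*\varepsilon^5d_c,\qquad d_c'\le-\tfrac12\varepsilon^5d_c+C_*(\delta^2+\varepsilon)\|Z\|. \tag{13}$$

Choose $\delta$ small, then $s_1$ large, and finally $\varepsilon$ small. By Proposition 1 and Sec. IV B, at time $s_1$ every trajectory from $C_k$ satisfies
$$\|Z\|\le\delta/2,\qquad 1\le\xi_ic_i\le\bar c-\tfrac12 .$$

*The trajectory stays in $\Omega$.* As long as it is in $\Omega$, the first inequality in (13) gives
$$\|Z(s)\|\le\tfrac\delta2e^{-(s-s_1)/2}+C\varepsilon^5<\delta. \tag{14}$$
Insert this bound in (12). Each $b=\xi_ic_i$ then obeys
$$b'=\varepsilon^5\big(g(b)+O(\varepsilon)\big)+f(s),\qquad \int|f|\,ds\le C(\delta^3+\varepsilon)<\tfrac14. \tag{15}$$
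The first term is positive for $b\in[\frac12,\frac34]$ and negative for $b\in[\bar c-\frac14,\bar c]$. Crossing either interval outwards would require $\int|f|\ge\frac14$. So the trajectory never leaves $\Omega$.

*The trajectory converges.* By (13),
$$\Big(d_c+\frac{\|Z\|}{4C_*}\Big)'\le-\frac{\varepsilon^5}4d_c-\Big(\frac1{8C_*}-C_*(\delta^2+\varepsilon)\Big)\|Z\| .$$
The last bracket is positive for small $\delta,\varepsilon$. Hence $d_c$ and $Z$ tend to zero exponentially, and (10) gives $x(t)\to\Xi\xi_I=\xi$.

*The bound at time $T$.* Let $t_1=\varepsilon^5s_1$. Let $\hat b$ solve $d\hat b/dt=g(\hat b)$ and agree with $b$ at time $t_1$. Since $\hat b(t_1)\ge1$, the explicit solution satisfies
$$1\le\hat b(T)\le\big(1-e^{-2(T-t_1)}\big)^{-1/2}.$$
By (15) and Grönwall's inequality, $|b-\hat b|\le C_T(\delta^3+\varepsilon)$ at time $T$. By (10) and (14), $x(T)-\Xi c(T)=O(\varepsilon^3)$.

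For $T\ge1$ we have the strict inequality $(1-e^{-2T})^{-1/2}-1<e^{-2T}$. So the second part of (2) holds once $\delta$, and then $\varepsilon$, are small enough. This completes the proof of the Theorem. ∎

## V. Applying the theorem to finite and continuous datasets

Fix $Q$ and $F=E+\mathbb R^Q$ as in the Theorem. Call a labelled set *nondegenerate* if

- $x+x'\notin F$ for all items $x,x'$, including $x=x'$, and
- $x-x'\notin F$ whenever their labels differ.

### A. Finite datasets

**Corollary 1.** If $N\ge K+r+39$, then (2) can be achieved for every nondegenerate finite dataset. In particular, for every $P$, Lebesgue-almost every list of $P$ inputs can be classified without error under each of its $K^P$ labellings.

*Proof.* Some linear form vanishes on $F$ and on none of the finitely many sums and differences above. Take it as $\Pi$, with $n=1$. Since $\dim F\le K+r+29<N$, almost every list is nondegenerate for all labellings. ∎

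Thus SA-nODE has infinite Vapnik–Chervonenkis dimension when $N\ge2K+39$, for any independent targets. For strip targets with $K\ge 3$, $N\ge K+42$ is enough. This size condition holds for the letter setting of [1] ($N=49$, $K=5$) and for its two benchmarks ($N=784$, $K=10$). We have not checked nondegeneracy on those datasets. By (2), the terminal squared-error loss is at most $N\|\Xi\|^2e^{-4T}$ in rescaled units, however many items there are.

If $N=K$, admissibility forces $B=0$, and two inputs in the same open orthant cannot be separated. The threshold is therefore optimal up to an additive constant for strip targets. In general it is optimal up to a factor $2+o(1)$ as $K\to\infty$.

### B. Classes of low dimension

**Corollary 2.** Let the classes be compact and nondegenerate. Suppose that their union has upper box dimension at most $d$ and misses some hyperplane containing $F$. If $N\ge K+r+\lfloor2d\rfloor+40$, then (2) can be achieved.

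*Proof.* This is the usual generic projection argument [17]. Let the first component of $\Pi$ define the hyperplane. Take for the other components a standard Gaussian linear map from $\mathbb R^N/F$ to $\mathbb R^{q}$, where $q=\lfloor2d\rfloor+1$.

The sums and differences in the definition of nondegeneracy form a compact subset of $(\mathbb R^N/F)\setminus\{0\}$ of upper box dimension at most $2d$. This set is covered by $o(\delta^{-q})$ balls of radius $\delta$ centred on it. For fixed $R$, the probability that the map has norm at most $R$ and vanishes somewhere in a given ball is $O(\delta^q)$. Letting $\delta\to0$ and then $R\to\infty$ shows that (H2) holds almost surely, with $n=q+1$. ∎

### C. Arbitrary classes

A fixed padding removes every restriction other than disjointness.

**Corollary 3.** Let any $K$ binary target images on $d$ pixels be given. Add $K+41$ pixels, on which every input is padded by the same vector $(0,\dots,0,1)$. The targets can be extended to the new pixels, once and for all, so that the following hold.

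1. For all pairwise disjoint compact sets $C_1,\dots,C_K\subset\mathbb R^d$, some admissible $B$ achieves (2) on the padded inputs.
2. For every Borel distribution on $\mathbb R^d\times\{1,\dots,K\}$, the infimum of the classification error over admissible $B$ is the Bayes error. An input that reaches no target counts as an error.

*Proof.* Let $I$ consist of the first $K$ new pixels, and set $\xi^k_i=\operatorname{sign}(k-i+\frac12)$ there. Set the targets equal to $+1$ on the other 41 new pixels. The matrix $(\xi_i^k)_{i\in I}$ is invertible. The vectors $(k-i+\frac12)_{i}$ span a plane, so we may take $r=2$.

Let $Q$ consist of 31 of the 40 zero-padded pixels outside $I$. Let $\Pi x$ list the entries of $\Delta x$ on the last new pixel and then on the $d$ original pixels. This map vanishes on $F$ and sends the padded version of $x\in\mathbb R^d$ to $(1,x)$. So (H1) and (H2) hold with $n=d+1$, and (H3) holds with equality. This proves the first claim.

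For the second, use inner regularity to choose compact subsets of the Bayes decision regions whose total probability is at least $1-\delta$. Apply the first claim to them, and let $\delta\to0$. ∎

The first claim also gives robustness to noise on the original pixels. Apply it to closed neighbourhoods of the classes. The same number of nodes then tolerates any prescribed perturbation radius below half the least distance between classes, and no classifier can tolerate a larger one.

## VI. Conclusion

The local stability result of [1] extends to a global statement about basins. With $K+O(1)$ nodes for strip targets, and $2K+O(1)$ for arbitrary independent targets, SA-nODE fits almost every finite dataset exactly. With a fixed padding it classifies arbitrary disjoint compact sets. For this model, the closed form of the interaction is therefore not the obstacle to universal classification that [5] raised as a possibility.

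The theorem concerns what the model can represent. It does not show that gradient descent finds the matrix (11), and it gives no guarantee on test accuracy. It also does not exclude other attractors away from the data. The matrices we construct are very stiff, and Appendix B shows that some growth of the couplings is unavoidable. Sharp bounds on that growth, and the exact minimal number of nodes, remain open.

## Appendix A: Passing to the discrete model

Convergence to the correct target persists for the Euler network used in [1] when the step is small enough. It also persists under small changes of the inputs, and under small changes of $B$ that keep $BE=0$.

To see this, take a strict quadratic Lyapunov function for the Jacobian $B-2\,\mathrm{Id}$. The point $\xi^k$ is fixed for all the perturbed systems. On a small sublevel ellipsoid around it, the Lyapunov function decays exponentially along each of these systems, for all nearby matrices and all small steps.

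By compactness, the unperturbed trajectories from $C_k$ all lie in the concentric ellipsoid of half the size at some common finite time. Continuous dependence and convergence of Euler's method on that time interval place the perturbed trajectories in the full ellipsoid. They therefore converge to $\xi^k$. In particular, the successful parameters contain an open subset of the parameter space of [1].

## Appendix B: Limits of the result

**Antipodal inputs.** The field (1) is odd. If $x$ flows to $\xi^k$, then $-x$ flows to $-\xi^k$, which is not a target. Without padding, some condition that excludes antipodal pairs is thus necessary.

**Enclosed classes.** A sphere in $\mathbb R^N$ and a point inside it cannot belong to different basins. This is the topological obstruction of [18], also discussed in [5].

Suppose that the sphere lies in one basin. For large $t$, the flow maps it into a small ball contained in that basin. The time-$t$ map is open, so the image of the enclosed solid ball is a compact set whose boundary lies in the image of the sphere. That image set therefore lies in the small ball as well. Hence the padding in Corollary 3 cannot be dropped altogether.

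**Growth of the couplings.** Take $P$ inputs of Euclidean norm at most $R$. Suppose that each of their $K^P$ labellings is realized, with $|x(T)-\xi^k|\le\frac12$, by a matrix of spectral norm at most $L$. Then
$$K^P\le\big(1+2LRT\,e^{(1+L)T}\big)^{N^2}.$$

Indeed, $(x-\tilde x)\cdot(g(x)-g(\tilde x))\le|x-\tilde x|_2^2$. This gives $|x(t)|_2\le Re^{(1+L)t}$. For two matrices $B,\tilde B$ and the same input, it also gives
$$|x(T)-\tilde x(T)|_2\le\|B-\tilde B\|_2\,RT\,e^{(1+L)T}.$$
Different labellings make the left side at least 1 for some input. The corresponding matrices are thus separated by at least $(RTe^{(1+L)T})^{-1}$. The volume bound for separated points in a ball of radius $L$ in dimension $N^2$ proves the claim. At fixed $N$, $R$ and $T$, the couplings must therefore grow at least linearly with $P$ in the worst case.
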